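\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Sharp Ramsey exponents in Euclidean space and the cost of many scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Mendel and Naor and of Naor and Tao, every $n$-point metric space has a subset of size $n^{1-2e/D}$ which is $D$-equivalent to an ultrametric. If the subset has to look like an ultrametric at one scale only, then the classical ball growing argument allows us to replace $2e$ by $2$. We show that this is impossible for all scales simultaneously: the constant is at least $2\sqrt2$. We do so by solving the problem asymptotically in high dimensional Euclidean space. The largest subset of a fine $n$-point net of the Euclidean ball which is $D$-equivalent to an ultrametric has size $n^{1-(2\sqrt2+o(1))/D}$, and the supremum of the Hausdorff dimensions of such subsets of $\R^d$ is $(1-(2\sqrt2+o(1))/D)d$, as $D$ and $d/D$ tend to infinity. The upper bound is a multiscale version of Blichfeldt's packing argument. The matching construction is a random power diagram whose weights form a Poisson cascade. It follows that Ramsey covers by $n^{1/k}$ ultrametrics, which underlie the Mendel--Naor distance oracle, require stretch $(4\sqrt2-o(1))k$. This bound is unconditional, and exceeds the stretch $(4+\e)k$ that is possible when a point may choose a different ultrametric at each scale.
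\end{abstract}

\section{Introduction}

The metric Ramsey problem of Bourgain, Figiel and Milman~\cite{BFM86} asks for large subsets of a finite metric space that embed into Hilbert space with prescribed distortion. The general theorems on this problem produce subsets that are close to ultrametrics, and it is this stronger property that is used in algorithmic applications. Say that a metric space $(Y,d_Y)$ is \emph{$D$-equivalent to an ultrametric} if there is an ultrametric $\rho$ on $Y$ with $d_Y\le\rho\le Dd_Y$. Let $\psi(D)$ be the supremum of those $\psi$ such that, for every $n$, every $n$-point metric space has a subset of size at least $n^{\psi}$ which is $D$-equivalent to an ultrametric.

Bartal, Linial, Mendel and Naor~\cite{BLMN05} showed that $\psi(D)>0$ for $D>2$, and that $1-\psi(D)\ge c/D$ for some constant $c>0$ and all large $D$. Mendel and Naor~\cite{MN07} introduced Ramsey partitions and proved that $1-\psi(D)\le128/D$. The best known constant is due to Naor and Tao~\cite{NT12}:
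\begin{equation}\label{eq:NT}
1-\psi(D)\le\frac{2e}{D}.
\end{equation}
They also showed that $2e$ is the limit of their random fragmentation procedure.

The two factors in~\eqref{eq:NT} have different origins. Fix a scale $t>0$ and an integer $k$. Around any point, one of the radii $r\in\{0,t,\ldots,(k-1)t\}$ satisfies $|B(r+t)|\le n^{1/k}|B(r)|$. Keep $B(r)$, discard the rest of $B(r+t)$, and repeat. This is the ball growing argument of~\cite{Awe85,LS93}. It retains $n^{1-1/k}$ points, grouped into clusters of diameter at most $2(k-1)t$ whose mutual distances exceed $t$. So a single scale costs at most $2/D$ in the exponent. The factor $e$ appears when the clusterings at different scales are combined, and it is natural to ask whether combining them has to cost anything. To the best of our knowledge, no example was known in which the constant exceeds $2$. Our first result provides one.

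\begin{theorem}\label{thm:general}
$\displaystyle\liminf_{D\to\infty}D\bigl(1-\psi(D)\bigr)\ge2\sqrt2$.
\end{theorem}

The example is Euclidean space itself, for which we find the exact constant. Let $B$ be the closed Euclidean unit ball of $\R^d$. A set is \emph{$h$-separated} if its distinct points are at distance at least $h$. For $h\in(0,1)$ let $X_h$ be any maximal $h$-separated subset of $B$. The balls of radius $h$ around its points cover $B$, so $|X_h|\ge h^{-d}$. The main result of this paper is the following theorem, which contains Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:main}
For every $\e\in(0,1)$ there is $C>0$ such that the following holds whenever $D\ge C$ and $d\ge CD$. Write $\chi_\pm=(2\sqrt2\pm\e)/D$.
\begin{enumerate}
\item If $h$ is small enough and $n=|X_h|$, then the largest subset of $X_h$ which is $D$-equivalent to an ultrametric has size between $n^{1-\chi_+}$ and $n^{1-\chi_-}$.
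\item The supremum of the Hausdorff dimensions of the subsets of $\R^d$ which are $D$-equivalent to an ultrametric is between $(1-\chi_+)d$ and $(1-\chi_-)d$.
\end{enumerate}
\end{theorem}

The second assertion identifies the leading constant, for high dimensional Euclidean space, in the Hausdorff dimension version of the non-linear Dvoretzky theorem~\cite{MN13}. We do not determine the constant for general metric spaces, which remains between $2\sqrt2$ and $2e$. Our results also concern ultrametric targets only, and say nothing new about embeddings into Hilbert space.

For the upper bound we show that the volume of the $t$-neighborhood of an approximate ultrametric must grow polynomially with $t$. As in Blichfeldt's bound for sphere packings~\cite{Bli29}, we move points by less than $t/\sqrt2$, so that clusters at mutual distance $t$ overlap only boundedly. Each point lies in a nested sequence of clusters, and each of these has an approximate outer normal at that point. The new step is to orthogonalize these normals. A single displacement then expands all the clusters, while its length is only the square root of the sum of the squares of the individual contributions.

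For the lower bound we use a hierarchy of random centers with random additive weights. With a single level this is a relative of the partitions of Calinescu, Karloff and Rabani~\cite{CKR04} and of Miller, Peng and Xu~\cite{MPX13}. Our centers follow the successive refinement of a Gaussian source~\cite{EC91}, and our weights form a Ruelle cascade~\cite{Rue87}. The point of the cascade is that padding at the coarse scales pays for most of the padding at the finer scales.

\bigskip

\noindent{\bf Consequences for proximity data structures.}
A \emph{Ramsey cover} of $(X,d_X)$ with stretch $D$ is a family of ultrametrics on $X$, each at least $d_X$, such that every $x\in X$ has a \emph{home} ultrametric $\rho$ in the family with $\rho(x,y)\le Dd_X(x,y)$ for all $y\in X$. Mendel and Naor~\cite{MN07} constructed such covers with stretch $O(k)$ and size $O(kn^{1/k})$. The same construction is the basis of their distance oracle and their data structure for approximate ranking. One might hope to reduce the stretch to the value $2k-1$ of the Thorup--Zwick oracle~\cite{TZ05}.

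Two relaxations are known to allow small constants, with size $n^{1/k}$ up to factors polynomial in $k$, $1/\e$ and $\log n$. If every \emph{pair} of points may choose its own ultrametric, then Filtser and Le~\cite{FL22} obtain stretch $2k+\e$. If every point may choose a home for each \emph{scale}, then Elkin and Shabat~\cite{ES26} obtain stretch $(4+\e)k$; they call such covers almost-Ramsey. We show that Ramsey covers cannot match either bound.

\begin{theorem}\label{thm:covers}
For every $\e\in(0,1)$ there is $C>0$ such that if $D\ge C$, $d\ge CD$, $h$ is small enough and $n=|X_h|$, then the minimum size of a Ramsey cover of $X_h$ with stretch $D$ is between $n^{(4\sqrt2-\e)/D}$ and $n^{(4\sqrt2+\e)/D}$.
\end{theorem}

Thus a construction of Ramsey covers of size $n^{1/k+o(1)}$ for all $n$-point metric spaces must have stretch at least $(4\sqrt2-o_k(1))k$. This does not rely on the Erd\H{o}s girth conjecture.

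\section{Ultrametric subsets and the growth of their neighborhoods}\label{sec:growth}

We write $|\cdot|$ for the Euclidean norm, and also for the cardinality of a finite set. Let $S\subseteq\R^d$ be finite and nonempty, and put
$$V(t)=\vol(S+tB).$$
The \emph{components of $S$ at scale $t$} are the connected components of the graph on $S$ that joins points at distance at most $t$. We say that $S$ is \emph{$D$-clustered at scale $t$} if each of these components has diameter at most $Dt$. A set which is $D$-equivalent to an ultrametric $\rho$ is $D$-clustered at every scale. Indeed, if $x_0,\ldots,x_m$ is a path in the above graph, then $|x_0-x_m|\le\rho(x_0,x_m)\le\max_i\rho(x_{i-1},x_i)\le Dt$.

All of our impossibility results follow from the next estimate, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:growth}
For every $\e\in(0,1)$ there are $C,L>1$ such that the following holds for $D\ge C$, $d\ge CD$ and $s>0$. If a finite set $S\subseteq\R^d$ is $D$-clustered at every scale $t\in[s,Ls]$, then
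$$V(Ls)\ge L^{(2\sqrt2-\e)d/D}\,V(s).$$
\end{theorem}

\begin{corollary}\label{cor:count}
In the setting of Theorem~\ref{thm:growth} write $\chi=(2\sqrt2-\e)/D$. Let $K\ge1$ and $0<h\le1/K$. If $S\subseteq B$ is $h$-separated and $D$-clustered at every scale $t\ge Kh$, then
$$|S|\le4^d(LK)^{\chi d}\,h^{-(1-\chi)d}.$$
\end{corollary}

\begin{proof}
Let $m$ be the largest integer with $L^mKh\le1$. Then $L^{-m}\le LKh$, and $m$ applications of Theorem~\ref{thm:growth} give
$$|S|(h/2)^d\vol(B)=V(h/2)\le V(Kh)\le L^{-\chi dm}V(1)\le(LKh)^{\chi d}\,2^d\vol(B).\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:count} with $K=1$ and with $\e/2$ in place of $\e$. Since $n\ge h^{-d}$, a subset of $X_h$ which is $D$-equivalent to an ultrametric has at most $O(n^{1-\chi})$ points, where the implied constant does not depend on $h$. This is at most $n^{1-\chi_-}$ for small $h$.

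Next let $S\subseteq B$ be an arbitrary set which is $D$-equivalent to an ultrametric. Its $h$-separated subsets have $O(h^{-(1-\chi)d})$ points. Hence its upper Minkowski dimension, and therefore its Hausdorff dimension, is at most $(1-\chi)d$. A general subset of $\R^d$ is a countable union of sets contained in translates of $B$.
\end{proof}

\section{Expanding all the clusters at once}\label{sec:proof}

The first lemma is Blichfeldt's observation~\cite{Bli29}.

\begin{lemma}\label{lem:blich}
Suppose that $N$ points of a Euclidean ball of radius $r$ have mutual distances at least $t>0$, and that $2r^2\le(1-\delta)t^2$ for some $\delta>0$. Then $N\le1/\delta$.
\end{lemma}

\begin{proof}
If the ball is centered at the origin, then $\binom N2t^2\le\sum_{i<j}|x_i-x_j|^2\le N\sum_i|x_i|^2\le N^2r^2$. Thus $1-1/N\le1-\delta$.
\end{proof}

The second lemma supplies the approximate normals. For $\eta>0$ let $\gamma_\eta$ denote the centered Gaussian measure on $\R^d$ with covariance $(\eta^2/d)I$. If $g$ has law $\gamma_\eta$, then $\E|g|^2=\eta^2$, and $\Pr[|g|>2\eta]\le1/d$ by Chebyshev's inequality.

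\begin{lemma}\label{lem:normal}
Let $d\ge2$, and let $K\subseteq\R^d$ be a Borel set of positive volume and diameter at most $2R$. Let $x$ be uniformly distributed in $K$, and let $g$ be independent of $x$ with law $\gamma_\eta$. Then there is a Borel map $w:\R^d\to B$ such that
$$\E\langle g,w(x+g)\rangle\ge\Bigl(1-\frac1d\Bigr)\frac{\eta^2}{R+2\eta}.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $\gamma_\eta$, and let $p$ be the density of $x+g$. Then
$$\nabla p(y)=-\frac{d}{\eta^2\vol(K)}\int_K(y-x)\varphi(y-x)\,dx.$$
Take $w=-\nabla p/|\nabla p|$, with $w=0$ where $\nabla p=0$. We get $\E\langle g,w(x+g)\rangle=\frac{\eta^2}{d}\int|\nabla p|$.

The set $U=\overline K+2\eta B$ has diameter at most $2(R+2\eta)$. The isodiametric inequality~\cite{EG92} gives $\vol(U)\le(R+2\eta)^d\vol(B)$. Also $\int_Up\ge1-1/d$. The sharp Sobolev inequality~\cite{FF60}, which is the first step below, and H\"older's inequality now yield
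$$\int|\nabla p|\ge d\vol(B)^{1/d}\|p\|_{\frac{d}{d-1}}\ge d\vol(B)^{1/d}\,\frac{\int_Up}{\vol(U)^{1/d}}\ge\frac{d-1}{R+2\eta}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $\delta=\e/50$ and $\lambda=1+\delta$. Choose an integer $M\ge1$ so large that $L=2\lambda^M/\delta$ satisfies $M\ln\lambda\ge(1-\delta)\ln L$. For $0\le j\le M$ define
$$\kappa=\frac2D,\qquad r_j=\lambda^{-j},\qquad t_j=\kappa r_j,\qquad\eta=\delta r_M.$$
After rescaling $S$ we may assume that $s=\delta t_M$. Then $Ls=2\kappa$, and every $t_j$ lies in $[s,Ls]$. In this proof a \emph{constant} is a positive number that depends only on $\e$. We take $C$ to be a large enough constant, so that $\kappa$ is small while $d$ and $\kappa d$ are large.

Let $A=S+sB$. A \emph{cell of level $j$} is a set of the form $Q+sB$, where $Q$ is a component of $S$ at scale $t_j$. The cells of level $j$ partition $A$, and these partitions are nested. Distinct cells of level $j$ are at distance at least $(1-2\delta)t_j$, and each has diameter at most $2(1+\delta)r_j$. We regard $A$ as the only cell of level $-1$.

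\medskip\noindent{\bf Step 1: a normal at every level.}
Let $q=\delta^2\eta^2/8$ and $m_j=(1-4\delta)\eta^2/r_j$. We define Borel sets $A=A_{-1}\supseteq A_0\supseteq\cdots\supseteq A_M$ inductively.

Given $A_{j-1}$ and a cell $Q$ of level $j$, apply Lemma~\ref{lem:normal} to $K=A_{j-1}\cap Q$ and call the resulting map $w_{j,Q}$. If $K$ has volume zero, discard it and set $w_{j,Q}=0$. Otherwise, since $(1+\delta)r_j+2\eta\le(1+3\delta)r_j$ and $d\ge1/\delta$, the variable $Z=\langle g,w_{j,Q}(x+g)\rangle$ satisfies $\E Z\ge m_j$. As $\E Z^2\le\eta^2$, the Cauchy--Schwarz inequality gives
$$\Pr[Z\ge(1-\delta)m_j]\ge(\delta m_j/\eta)^2\ge2q.$$
So for at least a $q$ fraction of the points $x\in K$, the conditional probability of this event given $x$ is at least $q$. Let $A_j$ consist of these points, over all cells $Q$. Then $\vol(A_M)\ge q^{M+1}V(s)$.

Consider the space of pairs $(x,y)$, where $x\in A$ and $y=(y_0,\ldots,y_M)\in(\R^d)^{M+1}$. Equip it with the measure
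$$d\mu=\prod_{j=0}^M\varphi(y_j-x)\,dx\,dy,$$
where $\varphi$ is the density of $\gamma_\eta$. Write $g_j=y_j-x$ and $g=g_0+\cdots+g_M$. Write also $w_j=w_{j,Q}(y_j)$, where $Q$ is the cell of level $j$ containing $x$.

For fixed $x\in A_M$ the vectors $g_j$ are independent with law $\gamma_\eta$. Hence with probability at least $q^{M+1}$ we have $\langle g_j,w_j\rangle\ge(1-\delta)m_j$ for all $j$. Given $g_j$, the variable $\langle g-g_j,w_j\rangle$ is centered and has variance at most $M\eta^2/d$. It therefore exceeds $\delta\eta^2$ in absolute value with probability $O(1/d)$. The probability that $|g|>2(M+1)\eta$ is also $O(1/d)$. Since $d$ is large and $r_j\le1$, the set $G$ of pairs $(x,y)$ for which
\begin{equation}\label{eq:good}
|g|\le2(M+1)\eta\qquad\text{and}\qquad\langle g,w_j\rangle\ge\frac{(1-6\delta)\eta^2}{r_j}\quad\text{for all }0\le j\le M
\end{equation}
satisfies $\mu(G)\ge\frac12q^{2M+2}V(s)$.

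\medskip\noindent{\bf Step 2: the displacement.}
Apply the Gram--Schmidt procedure to $w_0,\ldots,w_M$ and call the resulting vectors $f_0,\ldots,f_M$. Here $f_j=0$ if $w_j$ lies in the span of its predecessors. The essential point is that $f_j$ is a Borel function of $y$ and of the cell of level $j$ containing $x$.

Fix $(x,y)\in G$. Put
$$I_{-1}=0,\qquad I_j=\sum_{i\le j}\langle g,f_i\rangle^2,\qquad J_j=\left(\frac{(1-6\delta)\eta^2}{r_j}\right)^2.$$
The vector $w_j$ has norm at most $1$ and lies in the span of $f_0,\ldots,f_j$. So~\eqref{eq:good} implies that $I_j\ge J_j$. Let
$$\alpha=\frac{(1-10\delta)\kappa\eta^2}{\sqrt2},\qquad a(\tau)=\frac{\alpha}{\tau}\,\mathbf 1_{[J_0,J_M]}(\tau).$$
Define $b_j$ by $b_j\langle g,f_j\rangle=\int_{I_{j-1}}^{I_j}a(\tau)\,d\tau$, with $b_j=0$ if $\langle g,f_j\rangle=0$. Since $I_M\ge J_M$,
\begin{equation}\label{eq:gain}
\sum_{j=0}^Mb_j\langle g,f_j\rangle=\alpha\ln\frac{J_M}{J_0}=2\alpha M\ln\lambda.
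\end{equation}
By Cauchy--Schwarz, $b_j^2\le\int_{I_{j-1}}^{I_j}a^2$. Hence $\sum_{i\ge j}b_i^2\le\alpha^2/J_{\max\{j-1,0\}}$. Using $(1-10\delta)(1+\delta)\le(1-6\delta)(1-3\delta)$, we obtain
\begin{equation}\label{eq:tails}
\Bigl(\sum_{i\ge j}b_i^2\Bigr)^{1/2}\le(1-3\delta)\frac{t_j}{\sqrt2}\qquad\text{for all }0\le j\le M.
\end{equation}

Round each $b_j$ toward zero, to an integer multiple of $\delta\alpha M\ln\lambda/(2(M+1)^2\eta)$. This preserves~\eqref{eq:tails}. By the bound on $|g|$ in~\eqref{eq:good}, it decreases the sum in~\eqref{eq:gain} by at most $\delta\alpha M\ln\lambda$. The rounding step is a constant multiple of $\kappa$, and $|b_j|\le\kappa$. So the number of possible rounded sequences is bounded by a constant.

Consequently there are a \emph{fixed} sequence $b_0,\ldots,b_M$ satisfying~\eqref{eq:tails}, a constant $c$, and a set $G'\subseteq G$ with $\mu(G')\ge cV(s)$, such that the vector
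$$u(x,y)=\sum_{j=0}^Mb_jf_j$$
satisfies $\langle g,u\rangle\ge(2-\delta)\alpha M\ln\lambda$ on $G'$. Note that $u$ is defined for all $x\in A$, and that $|u|\le\kappa$. On $G'$ we have
\begin{align}
\ln\prod_{j=0}^M\frac{\varphi(y_j-x-u)}{\varphi(y_j-x)}
&=\frac{d}{\eta^2}\Bigl(\langle g,u\rangle-\frac{M+1}{2}|u|^2\Bigr)\nonumber\\
&\ge(1-11\delta)\sqrt2\,\kappa dM\ln\lambda-\frac{(M+1)\kappa^2d}{2\eta^2}
\ge(1-13\delta)\sqrt2\,\kappa d\ln L.\label{eq:ratio}
\end{align}
The last step uses the smallness of $\kappa$ and the choice of $M$.

\medskip\noindent{\bf Step 3: bounded overlap.}
Fix $y$. The map $x\mapsto x+u(x,y)$ is a translation on each cell of level $M$, and it sends $A$ into $S+LsB$. We claim that every $z\in\R^d$ has at most $\delta^{-(M+1)}$ preimages.

Let $0\le j\le M$, and consider the preimages of $z$ that lie in a given cell of level $j-1$. They all have the same vectors $f_0,\ldots,f_{j-1}$. By~\eqref{eq:tails} they lie in the ball of radius $(1-3\delta)t_j/\sqrt2$ centered at $z-\sum_{i<j}b_if_i$. Distinct cells of level $j$ are at distance at least $(1-2\delta)t_j$, and $(1-3\delta)^2\le(1-\delta)(1-2\delta)^2$. By Lemma~\ref{lem:blich}, these preimages meet at most $1/\delta$ cells of level $j$. Since a cell of level $M$ contains at most one preimage, the claim follows.

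Now use~\eqref{eq:ratio}, and make the substitution $z=x+u(x,y)$ on each cell of level $M$:
\begin{align*}
L^{(1-13\delta)\sqrt2\kappa d}\,cV(s)&\le\int_{G'}\prod_{j=0}^M\varphi(y_j-x-u)\,dx\,dy\\
&\le\delta^{-(M+1)}\int_{S+LsB}\int\prod_{j=0}^M\varphi(y_j-z)\,dy\,dz=\delta^{-(M+1)}V(Ls).
\end{align*}
Since $\kappa d$ is large, $c\delta^{M+1}\ge L^{-\delta\sqrt2\kappa d}$. Thus $V(Ls)\ge L^{(1-14\delta)2\sqrt2d/D}V(s)$, and $28\sqrt2\,\delta\le\e$.
\end{proof}

\section{Constructing optimal Euclidean Ramsey subsets}\label{sec:construct}

The construction applies to arbitrary finite subsets of $\R^d$, and it gives a guarantee for each individual point.

\begin{theorem}\label{thm:construct}
For every $\e\in(0,1)$ there are $C,L>1$ such that the following holds for $D\ge C$, $d\ge CD$ and $h\in(0,1)$. Every $h$-separated set $X\subseteq B$ has a random subset $Y$ which is always $D$-equivalent to an ultrametric, and which satisfies
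$$\Pr[x\in Y]\ge\left(\frac{h}{2L}\right)^{(2\sqrt2+\e)d/D}\qquad\text{for every }x\in X.$$
\end{theorem}

Choose $\lambda>1$ close to $1$, and then a large integer $M$, so that $L=\lambda^{M-1}$ satisfies
\begin{equation}\label{eq:params}
\sqrt2\,\lambda^4(1+2\ln L)\le\bigl(2\sqrt2+\e/2\bigr)\ln L.
\end{equation}
As before, constants depend only on $\e$. Put $r_j=\lambda^{-j}$, and for $1\le j\le M$ define
$$\beta_j=\frac{d}{r_j^2},\qquad\sigma_j^2=r_j^2-r_{j+1}^2,\qquad\rho_j=\frac{\lambda r_{j-1}}{D}.$$
Let $\varphi_j$ be the density of $\gamma_{r_j}$, and let $\nu_j$ be the Gaussian measure $\gamma_\eta$ with $\eta^2=r_{j-1}^2-r_j^2$.

We build a random rooted tree of depth $M$ in which every node has a center in $\R^d$. The root has center $0$. The children of a node of depth $j-1$ with center $c$ are the points $(\tau,\xi)$ of a Poisson process on $(0,\infty)\times\R^d$ with intensity $d\tau\otimes\nu_j$. The child $(\tau,\xi)$ has mark $\tau$ and center $c+\xi$. All these processes are independent.

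Let $\ell$ be a leaf. Denote the centers along the path from the root to $\ell$ by $c_0,\ldots,c_M$, and the marks by $\tau_1,\ldots,\tau_M$. For $x\in\R^d$ and $1\le j\le M$ define
$$\Lambda_j=\frac{\varphi_j(x-c_j)}{\varphi_{j-1}(x-c_{j-1})},\qquad\zeta_j=(x-c_j)-\lambda^{-2}(x-c_{j-1}),$$
$$T_j(\ell,x)=\sum_{i=j}^M\frac1{\beta_i}\ln\frac{\Lambda_i}{\tau_i},\qquad Z_j(\ell,x)=\sum_{i=j}^M\zeta_i.$$
We need two elementary facts.
\begin{itemize}
\item[(F1)] We have $\nabla_x\ln\Lambda_j=-\beta_j\zeta_j$, and so $\nabla_xT_j=-Z_j$. For two leaves $\ell,\ell'$, the vector $Z_j(\ell,x)-Z_j(\ell',x)$ does not depend on $x$. Hence $T_j(\ell,\cdot)-T_j(\ell',\cdot)$ is an affine function.
\item[(F2)] Fix $x$ and $c_{j-1}$, and write $c_j=c_{j-1}+\xi$. Since $\varphi_{j-1}=\nu_j*\varphi_j$, the measure $\Lambda_j\,d\nu_j(\xi)$ is a probability measure. By the formula for conditioning Gaussian vectors, under this measure $\zeta_j$ has law $\gamma_{\sigma_j}$, whatever $x$ and $c_{j-1}$ are.
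\end{itemize}

Two leaves \emph{split at depth $j$} if they have the same ancestor at depth $j-1$ and different ancestors at depth $j$. We say that a leaf $\ell$ \emph{captures} a point $x\in B$ if the following two conditions hold for every $1\le j\le M$.
\begin{itemize}
\item[(a)] $|x-c_j|\le\lambda r_j$ and $|Z_j(\ell,x)|\le\lambda r_j$.
\item[(b)] Every leaf $\ell'$ that splits from $\ell$ at depth $j$ satisfies
$$T_j(\ell,x)>T_j(\ell',x)+\rho_j|Z_j(\ell,x)-Z_j(\ell',x)|.$$
\end{itemize}
By (b), a point is captured by at most one leaf.

\begin{lemma}\label{lem:separate}
If $\ell$ captures $x$, $\ell'$ captures $x'$, and these leaves split at depth $j$, then
$$\frac{2\lambda r_{j-1}}{D}<|x-x'|\le2\lambda r_{j-1}.$$
\end{lemma}

\begin{proof}
Both points are within distance $\lambda r_{j-1}$ of the common center $c_{j-1}$. This follows from (a) if $j>1$, and from $x,x'\in B$ if $j=1$. By (F1) and (b), the affine function $f=T_j(\ell,\cdot)-T_j(\ell',\cdot)$ satisfies $f(x)>\rho_j|\nabla f|$ and $f(x')<-\rho_j|\nabla f|$. Hence $\nabla f\ne0$ and $|x-x'|>2\rho_j$.
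\end{proof}

To estimate the probability of capture, we first bound the best competitor below a given node. We use the marking theorem and the Mecke equation for Poisson processes~\cite{LP17}. We also use Gaussian concentration~\cite[Theorem~5.5]{BLM13} in the following form: if $F:\R^d\to\R$ is $\rho$-Lipschitz and $\zeta$ has law $\gamma_\sigma$, then
\begin{equation}\label{eq:conc}
\ln\E e^{\beta F(\zeta)}\le\beta\,\E F(\zeta)+\frac{\beta^2\rho^2\sigma^2}{2d}.
\end{equation}

\begin{lemma}\label{lem:competitor}
There is a constant $K$ with the following property. Fix $x\in\R^d$ and a node of depth $j-1$ with a given center. Let $\Phi(\zeta_j,\ldots,\zeta_M)$ be $\rho$-Lipschitz in each variable. Let $N$ be the supremum of $T_j(\ell,x)+\Phi(\zeta_j,\ldots,\zeta_M)$ over the leaves $\ell$ below this node. Then $\Pr[N<z]=\exp(-He^{-\beta_jz})$ for all $z\in\R$, where
$$0<H\le K\exp\left(\beta_j\Bigl(\overline\Phi+\frac{(M-j+1)\rho^2}{2}\Bigr)\right).$$
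Here $\overline\Phi$ is the mean of $\Phi$ when the $\zeta_i$ are independent with laws $\gamma_{\sigma_i}$.
\end{lemma}

\begin{proof}
We use downward induction on $j$, with a constant $K_j$ in place of $K$. For a child $(\tau,\xi)$ of the given node, let $N'$ be the supremum of $T_{j+1}+\Phi$ over the leaves below that child. When $j=M$ we take $N'=\Phi(\zeta_M)$. The best value attained through this child is at least $z$ exactly when $\tau\le\Lambda_je^{\beta_j(N'-z)}$. By the marking theorem, the number of such children is Poisson with mean $He^{-\beta_jz}$, where
$$H=\int\E\bigl[e^{\beta_jN'}\,\big|\,\xi\bigr]\,\Lambda_j\,d\nu_j(\xi).$$
This gives the stated form of the law of $N$ once we know that $H$ is finite.

Let $F(\zeta_j)$ be the mean of $\Phi$ over the variables $\zeta_{j+1},\ldots,\zeta_M$. It is a $\rho$-Lipschitz function. Suppose that $j<M$. By induction, given $\xi$, the variable $H'e^{-\beta_{j+1}N'}$ is a standard exponential for some
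$$H'\le K_{j+1}\exp\bigl(\beta_{j+1}(F(\zeta_j)+(M-j)\rho^2/2)\bigr).$$
Since $\beta_j/\beta_{j+1}=\lambda^{-2}<1$,
$$\E\bigl[e^{\beta_jN'}\,\big|\,\xi\bigr]=\Gamma(1-\lambda^{-2})(H')^{\lambda^{-2}}\le K_j\exp\bigl(\beta_j(F(\zeta_j)+(M-j)\rho^2/2)\bigr),$$
where $K_j=\Gamma(1-\lambda^{-2})K_{j+1}^{\lambda^{-2}}$. For $j=M$ the same upper bound holds with $K_M=1$. Now integrate using (F2) and~\eqref{eq:conc}, and note that $\beta_j\sigma_j^2/d=1-\lambda^{-2}\le1$. Finally take $K=\max_jK_j$.
\end{proof}

\begin{lemma}\label{lem:capture}
If $D$ and $d/D$ exceed a large enough constant, then every $x\in B$ is captured with probability at least $L^{-(2\sqrt2+\e)d/D}$.
\end{lemma}

\begin{proof}
Fix a vector $Z$ with $|Z|\le\lambda r_j$, and apply Lemma~\ref{lem:competitor} to $\Phi=\rho_j|Z-\sum_{i\ge j}\zeta_i|$. Since $\sum_{i\ge j}\sigma_i^2\le r_j^2$, we have $\overline\Phi\le\rho_j(|Z|^2+r_j^2)^{1/2}\le\sqrt2\lambda r_j\rho_j$. Recall that $\rho_j=\lambda^2r_j/D$. For large $D$ it follows that
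\begin{equation}\label{eq:void}
\Pr[N<z]\ge\exp\bigl(-Ke^{\beta_j(u_j-z)}\bigr),\qquad\text{where}\quad u_j=\frac{\sqrt2\lambda^4r_j^2}{D}.
\end{equation}

The probability $P$ that $x$ is captured equals the expected number of leaves that capture it. We compute this expectation by applying the Mecke equation $M$ times. That is, we integrate over a path $(\tau_j,\xi_j)_{j\le M}$ with respect to the intensity measures. The remaining children of the nodes on this path, together with their subtrees, are then independent and have their original laws. If the path satisfies (a), then~\eqref{eq:void} with $Z=Z_j(\ell,x)$ and $z=T_j=T_j(\ell,x)$ bounds from below the probability of (b) at depth $j$. Therefore
$$P\ge\int\mathbf 1_{\mathrm{(a)}}\prod_{j=1}^M\exp\bigl(-Ke^{\beta_j(u_j-T_j)}\bigr)\prod_{j=1}^Md\tau_j\,d\nu_j(\xi_j).$$
Substitute $\tau_j=\Lambda_j\tau_j'$. Then $T_j=-\sum_{i\ge j}\beta_i^{-1}\ln\tau_i'$ depends only on the $\tau'_i$, while (a) depends only on the $\xi_i$. By (F2), the Jacobian $\prod_j\Lambda_j$ makes the vectors $\zeta_j$ independent with laws $\gamma_{\sigma_j}$.

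Under this law, $Z_j$ and $x-c_j$ are Gaussian vectors whose covariances are multiples of the identity. Their second moments are at most $r_j^2$. For $x-c_j$ this follows by induction from $|x|\le1$ and
$$\E|x-c_j|^2=\lambda^{-4}\E|x-c_{j-1}|^2+\sigma_j^2\le\lambda^{-2}r_j^2+(1-\lambda^{-2})r_j^2.$$
Their norms have variance at most $r_j^2/d$. So for large $d$, condition (a) holds for all $j$ with probability at least $1/2$.

It remains to integrate over the $\tau_j'$. Put $T_{M+1}=0$ and $\beta_0=0$, and pass to the variables $T_1,\ldots,T_M$. Since $\tau_j'=e^{-\beta_j(T_j-T_{j+1})}$,
$$\prod_{j=1}^Md\tau_j'=\prod_{j=1}^M\beta_je^{-(\beta_j-\beta_{j-1})T_j}\,dT_j.$$
The integral now factors. Writing $T_j=u_j+v/\beta_j$, we get
$$P\ge\frac12\prod_{j=1}^Me^{-(\beta_j-\beta_{j-1})u_j}\int_\R e^{-(1-\beta_{j-1}/\beta_j)v}\exp(-Ke^{-v})\,dv\ge c\exp\Bigl(-\sum_{j=1}^M(\beta_j-\beta_{j-1})u_j\Bigr).$$
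Here $c>0$ is a constant, because $\beta_{j-1}/\beta_j\in\{0,\lambda^{-2}\}$. For $j\ge2$ we have $\beta_j-\beta_{j-1}=(1-\lambda^{-2})\beta_j\le2\beta_j\ln\lambda$. So by~\eqref{eq:params},
$$\sum_{j=1}^M(\beta_j-\beta_{j-1})u_j\le\frac{\sqrt2\lambda^4d}{D}\bigl(1+2(M-1)\ln\lambda\bigr)\le\Bigl(2\sqrt2+\frac\e2\Bigr)\frac dD\ln L.$$
When $d/D$ is large, the constant $c$ is absorbed by the remaining $\e/2$.
\end{proof}

\begin{remark}
The exponent above contains the increments $\beta_j-\beta_{j-1}$ rather than the $\beta_j$ themselves. This is the gain from the cascade. It lets us take the ratio $\lambda$ between consecutive scales close to $1$, whereas~\eqref{eq:NT} corresponds to the ratio $e$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Discard the points of $X$ that are not captured, and group the rest according to the leaf that captures them. By (a), each group lies in a ball of radius $\lambda r_M=1/L$. Repeat the construction independently inside each of these balls, after translating and rescaling it. Stop after $m$ rounds, where $m$ is the least integer with $2L^{-m}<h$, and let $Y$ be the set of surviving points. The final groups are singletons. Since $L^{-m}\ge h/(2L)$, Lemma~\ref{lem:capture} gives the required bound on $\Pr[x\in Y]$.

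Suppose that $x,x'\in Y$ are first separated in round $i\in\{0,\ldots,m-1\}$, by leaves that split at depth $j$. Set $\rho(x,x')=2\lambda r_{j-1}L^{-i}$. These labels are nonincreasing in the lexicographic order of $(i,j)$, because $r_{M-1}=1/L$. Hence $\rho$ is an ultrametric. By Lemma~\ref{lem:separate}, $|x-x'|\le\rho(x,x')\le D|x-x'|$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:construct} to $X_h$ with $\e/2$ in place of $\e$, and write $\chi=(2\sqrt2+\e/2)/D$. Since $n\ge h^{-d}$, we have $\E|Y|\ge(2L)^{-\chi d}n^{1-\chi}$. This exceeds $n^{1-\chi_+}$ for small $h$.

For the second assertion, fix a small $\delta>0$ and apply the above with $D'=D(1-\delta)/(1+\delta)$ in place of $D$. We obtain an $h$-separated set $Y\subseteq B$ and an ultrametric $\rho$ on it, with $|y-y'|\le\rho(y,y')\le D'|y-y'|$. If $\delta$ and $h$ are small enough, then $|Y|\ge h^{-(1-\chi')d}$ for some $\chi'<\chi_+$ that does not depend on $h$. Put $\theta=\delta h/(4D)$ and
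$$S=\Bigl\{\sum_{i\ge0}\theta^iy_i:\ y_i\in Y\Bigr\}.$$
If two sequences first differ at index $i$, then the distance between the corresponding points differs from $\theta^i|y_i-y_i'|$ by at most $4\theta^{i+1}\le\delta\theta^i|y_i-y_i'|$. The quantity $(1+\delta)\theta^i\rho(y_i,y_i')$ defines an ultrametric, because $\theta\max\rho\le2D\theta\le h$. So $S$ is $D$-equivalent to an ultrametric. It is a self-similar set with disjoint pieces, and therefore has Hausdorff dimension $\ln|Y|/\ln(1/\theta)$; see~\cite{Fal90}. This exceeds $(1-\chi_+)d$ for small $h$.
\end{proof}

\section{Applications to proximity data structures}\label{sec:covers}

To pass from subsets to covers we use the following variant of~\cite[Lemma~4.1]{MN07}, where the stretch is $6D$.

\begin{lemma}[Extending ultrametrics]\label{lem:extend}
Let $(X,d_X)$ be a finite metric space and $\emptyset\ne Y\subseteq X$. Let $\rho$ be an ultrametric on $Y$ with $d_X\le\rho\le Dd_X$. Then there is an ultrametric $\widetilde\rho\ge d_X$ on $X$ such that $\widetilde\rho(x,y)\le(2D+2)d_X(x,y)$ for all $x\in X$ and $y\in Y$.
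\end{lemma}

\begin{proof}
For $x\in X$ let $x^*$ be a nearest point of $Y$. For $x\ne y$ define
$$\widetilde\rho(x,y)=\Bigl(1+\frac1D\Bigr)\max\bigl\{\rho(x^*,y^*),\,2Dd_X(x,x^*),\,2Dd_X(y,y^*)\bigr\}.$$
This satisfies the ultrametric inequality. It dominates $d_X$, since $d_X(x,y)\le d_X(x,x^*)+\rho(x^*,y^*)+d_X(y^*,y)$. If $y\in Y$, then $d_X(x,x^*)\le d_X(x,y)$ and $\rho(x^*,y)\le Dd_X(x^*,y)\le2Dd_X(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\delta=\e/20$. For the upper bound, apply Theorem~\ref{thm:construct} with $\delta$ in place of $\e$ and with distortion $D'=D/2-1$. Each point of $X_h$ belongs to $Y$ with probability at least $p=cn^{-(2\sqrt2+\delta)/D'}$, where $c>0$ does not depend on $h$. With positive probability, $\lceil2p^{-1}\ln n\rceil$ independent samples cover $X_h$. By Lemma~\ref{lem:extend}, the nonempty samples give a Ramsey cover with stretch $D$. Its size is at most $n^{(4\sqrt2+\e)/D}$ when $D$ is large and $h$ is small.

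For the lower bound, let $\rho$ be a member of a Ramsey cover with stretch $D$, and let $S$ be the set of points whose home is $\rho$. Suppose that $x,x'\in S$ and $|x-x'|\le t$. There is a point $z\in X_h$ within distance $h$ of their midpoint, and so
$$\rho(x,x')\le\max\{\rho(x,z),\rho(x',z)\}\le D(t/2+h).$$
Since $\rho$ is an ultrametric that dominates the Euclidean distance, every component of $S$ at scale $t$ has diameter at most $D(t/2+h)$. Thus $S$ is $D''$-clustered at every scale $t\ge2h/\delta$, where $D''=(1+\delta)D/2$. Corollary~\ref{cor:count}, with $K=2/\delta$ and with $\delta$ in place of $\e$, gives
$$|S|=O\bigl(n^{1-(2\sqrt2-\delta)/D''}\bigr),$$
where the implied constant does not depend on $h$. The sets $S$ cover $X_h$, and $(2\sqrt2-\delta)/D''>(4\sqrt2-\e)/D$. So for small $h$ there are at least $n^{(4\sqrt2-\e)/D}$ of them.
\end{proof}

\begin{remark}
In a general metric space one can repeatedly remove the subsets given by~\eqref{eq:NT}, as in~\cite[Lemma~4.2]{MN07}, and then apply Lemma~\ref{lem:extend}. This gives Ramsey covers of size $O(kn^{1/k})$ and stretch $4ek+2$. So the optimal stretch for covers of this size lies between $(4\sqrt2-o_k(1))k$ and $4ek+2$.
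\end{remark}

\section{Concluding Remarks}

Together with~\eqref{eq:NT}, Theorem~\ref{thm:general} shows that
$$2\sqrt2\le\liminf_{D\to\infty}D(1-\psi(D))\le\limsup_{D\to\infty}D(1-\psi(D))\le2e.$$
Closing this gap remains open. By Theorem~\ref{thm:main}, the lower bound cannot be improved by a better analysis of our example. The Euclidean structure entered Section~\ref{sec:proof} in two essential ways: through Lemma~\ref{lem:blich}, and through the orthogonalization of the normals. A better example would need a geometry in which one of these steps is more efficient.

Theorem~\ref{thm:construct} is stated in terms of dimension and aspect ratio. We do not know whether every $n$-point subset of Hilbert space has a subset of size $n^{1-(2\sqrt2+o(1))/D}$ which is $D$-equivalent to an ultrametric.

Finally, our extremal spaces are themselves Hilbertian. So the original problem of~\cite{BFM86} may have a smaller constant than its ultrametric version. If that constant is smaller than $2\sqrt2$, then a proof will have to use Hilbertian subsets that are not approximate ultrametrics with the same distortion.

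\end{document}
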